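# The optimal coindex bound for spaces of embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frick and Harrison bounded the $\mathbb Z/2$-coindex of the space of embeddings of a simplicial complex in terms of a Kneser chromatic number, under a hypothesis on binary digits. We remove that hypothesis and identify the best possible bound for all values of the parameters. The van Kampen–Flores complexes attain it in every dimension, and it exceeds the Frick–Harrison expression by at most a logarithmic term. Sharpness follows from a parametrized Haefliger–Weber theorem for complexes, which we prove directly.

## 1. Introduction

Let $\Sigma$ be a simplicial complex on the ground set $[n]$ with at least two vertices, realized in the standard simplex of $\mathbb R^n$. Fix $1\le \ell\le d$, and let $\varepsilon=\operatorname{diag}(\varepsilon_1,\dots,\varepsilon_d)$ negate the first $\ell$ coordinates of $\mathbb R^d$. This involution acts on the space $\mathrm{Emb}_\ell(\Sigma,\mathbb R^d)$ of embeddings. It also acts on the larger space $\mathrm{AEmb}_\ell(\Sigma,\mathbb R^d)$ of *almost-embeddings*, the maps under which disjoint faces have disjoint images.

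The *coindex* of a $\mathbb Z/2$-space is the supremum of those $q$ for which it receives an equivariant map from the antipodal sphere $S^q$. The empty space has coindex $-1$.

Let $\chi$ be the chromatic number of the Kneser graph of nonfaces of $\Sigma$, and put
$$m=d-n+\chi+2 .$$

### Previous results

**Theorem (Frick–Harrison [FH1]).** *If $0\le m\le\ell$ and $\binom{\ell}{m}$ is odd, then $\operatorname{coind}\mathrm{AEmb}_\ell(\Sigma,\mathbb R^d)\le m-1$.*

The case $m=0$ is Sarkaria's coloring/embedding theorem. When $\binom\ell m$ is even, increasing $d$ gives the upper bound
$$\min\{j\ge m:\tbinom{\ell}{j}\text{ is odd}\}-1. \tag{1}$$
To my knowledge, this is the best general bound previously available. If $\ell$ is a power of two, it equals $\ell-1$ for every $1\le m\le \ell$.

Frick and Harrison obtain exact values when (1) is matched by a nonsingular bilinear map, for example for $\partial\Delta_{p+1}$ with $p\le 8$ and $\ell=d$. For $\ell=d$ they also note that an equivariant map from a sphere into the configuration space of $\Sigma$ turns a family of embeddings into a biskew map [FH1, §5; FH2, §2]. A Kneser coloring need not provide such a sphere of dimension $n-\chi-2$. For $K_5$ this number is $2$, but the deleted product is an aspherical surface.

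### New results

A map $S^p\times S^q\to S^{\ell-1}$ is *biskew* if it is odd in each variable. Call $(p,q,\ell)$ *admissible* if such a map exists. Define
$$b(\ell,m)=\max\{q:(\ell-m,q,\ell)\text{ is admissible}\}\qquad(1\le m\le \ell).$$
Put $b(\ell,m)=-1$ for $m\le0$ and $b(\ell,m)=\infty$ for $m>\ell$.

Let $X$ be the deleted product of $\Sigma$, the union of the cells $\sigma\times\tau$ over pairs of disjoint faces. Write $D=\dim X$ and $k=\dim\Sigma$.

**Theorem A.** *For every $\Sigma$ and all $1\le\ell\le d$,*
$$b(\ell,d-D)\le\operatorname{coind}\mathrm{AEmb}_\ell(\Sigma,\mathbb R^d)\le b(\ell,m),$$
$$b(\ell,d-2k)\le\operatorname{coind}\mathrm{Emb}_\ell(\Sigma,\mathbb R^d)\le b(\ell,m).$$

The next theorem makes these bounds explicit. Let $\nu$ be the 2-adic valuation. Let $\rho$ be the Hurwitz–Radon function, so $\rho(L)=8a+2^r$ when $\nu(L)=4a+r$ with $0\le r\le3$.

**Theorem B.** *Let $1\le m\le\ell$ and $\mu=\max\{\nu(j):\ell-m<j\le\ell\}$. Then:*

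1. $\max\{m,\rho(2^\mu)\}-1\le b(\ell,m)\le m-1+6\mu$.
2. $b(\ell,m)=m-1$ *if and only if $\binom\ell m$ is odd.*
3. $b(\ell,m)=\rho(2^\mu)-1$ *if $m\le2$.*

Thus Theorem A contains the Frick–Harrison theorem. With no hypothesis on binary digits, it gives
$$\boxed{\ \operatorname{coind}\mathrm{AEmb}_\ell(\Sigma,\mathbb R^d)\le m-1+6\log_2\ell\qquad(0\le m\le \ell).\ }$$

**Corollary.** *The following hold for all $1\le\ell\le d$.*

1. *If $\Sigma=\Delta_{2k+2}^{(k)}$ or $\Sigma=[3]^{*(k+1)}$, then both $\mathrm{Emb}_\ell(\Sigma,\mathbb R^d)$ and $\mathrm{AEmb}_\ell(\Sigma,\mathbb R^d)$ have coindex exactly $b(\ell,d-2k)$.*
2. *If $D=n-\chi-2$, then $\operatorname{coind}\mathrm{AEmb}_\ell(\Sigma,\mathbb R^d)=b(\ell,m)$.*
3. $\operatorname{coind}\mathrm{AEmb}_\ell(\partial\Delta_{p+1},\mathbb R^d)=b(\ell,d-p)$ *for every $p\ge 0$.*

*Proof.* Part 2 is immediate. In part 1, $(n,\chi)$ is $(2k+3,1)$ or $(3k+3,k+1)$, so $m=d-2k$. For part 3, apply part 2 to $\Delta_{p+1}$. Almost-embeddings restrict from the simplex to its boundary, and they extend back equivariantly by coning to the origin. ∎

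Part 1 shows that **the upper bound in Theorem A is attained for every pair $(\ell,m)$, even by spaces of embeddings**. In particular, the binary hypothesis of [FH1] is necessary for its conclusion, and the logarithmic term above has the right order. For example, take $\Sigma=\Delta_{1024}^{(511)}$ and $\ell=d=1024$. The bound (1) is $1023$, while the coindex is exactly $19$.

We do not give a closed formula for all $b(\ell,m)$. Such a formula would solve the immersion problem for real projective spaces. Indeed, for $d>p+1$, the space $\mathbb RP^p$ immerses in $\mathbb R^{d-1}$ if and only if $(p,p,d)$ is admissible [AGJ].

The lower bounds come from a converse to the deleted product obstruction. A *test map* is a continuous map $H:X\times S^q\to\mathbb R^d\setminus 0$ satisfying
$$H(y,x,z)=-H(x,y,z),\qquad H(x,y,-z)=\varepsilon H(x,y,z).$$
An equivariant family $f(\cdot,z)$ of almost-embeddings gives the test map $f(x,z)-f(y,z)$. Put
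$$w=\max\{\dim\sigma+2\dim\tau:\ \sigma,\tau\text{ disjoint nonempty faces},\ \dim\tau\le\dim\sigma\}.$$
Note that $w\le 3D/2$.

**Theorem C.** *Suppose that a test map on $X\times S^q$ exists.*

- *(a) If $q+w\le 2d-3$, then $\operatorname{coind}\mathrm{AEmb}_\ell(\Sigma,\mathbb R^d)\ge q$.*
- *(b) If $q+3k\le2d-3$, then $\operatorname{coind}\mathrm{Emb}_\ell(\Sigma,\mathbb R^d)\ge q$.*

### Sources of the methods

For $q=0$, Theorem C(b) is Weber's theorem [We]. See [BFS] for a recent unparametrized deleted product criterion. For smooth manifolds, the parametrized theory is due to Dax [Dx].

Our proof of Theorem C adapts the removal of singularities of Gromov and Eliashberg [GE, Sz], which is also sketched in [FH2, §3]. Its basic step resembles the lifting of maps without triple points in [Me].

The upper bound combines the Sarkaria-type map of [FH1] with an equivariant desuspension in the manner of Conner and Floyd [CF]. Lemmas 2.1 and 2.2 use the established methods of Astey and Davis [As, Da] and of Adams [Ad]. I claim no novelty for those two lemmas, but prove them in the form needed.

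## 2. Biskew maps

Admissibility is symmetric in $p$ and $q$. It persists when $p$ or $q$ decreases or $\ell$ increases.

Call $(p,q,\ell)$ *bilinear* if there is a nonsingular bilinear map $\mathbb R^{p+1}\times\mathbb R^{q+1}\to\mathbb R^\ell$. Bilinear triples are admissible. Polynomial multiplication and the Hurwitz–Radon construction show that
$$(p,q,p+q+1)\quad\text{and}\quad(L-1,\rho(L)-1,L)\quad\text{are bilinear.}\tag{2}$$

Admissibility means that the bundle $\ell(\xi\otimes\eta)$ over $\mathbb RP^p\times\mathbb RP^q$ has a nowhere-zero section, where $\xi,\eta$ are the tautological line bundles. This gives Hopf's necessary condition
$$(x+y)^\ell=0\quad\text{in }\mathbb F_2[x,y]/(x^{p+1},y^{q+1}).\tag{3}$$
In particular $p,q<\ell$, and
$$b(\ell,m)<j\quad\text{whenever }j\ge m\text{ and }\tbinom\ell j\text{ is odd.}\tag{4}$$

**Lemma 2.1.** *Let $a,a',s\ge0$ and $c=a+a'-s\ge1$. If $\nu\binom{a+a'}{a}\le s$, then $(2a+2s,\,2a'+2s,\,2c)$ is not admissible.*

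*Proof.* Put $i=a+s$ and $j=a'+s$. We use complex cobordism, with its formal group law $F$.

Let $Y$ be a finite complex with $MU^{\rm odd}(Y)=0$. The Gysin sequence of $\mathbb RP^{2j+1}\to\mathbb CP^j$ gives
$$MU^{\rm ev}(Y\times\mathbb RP^{2j+1})=MU^*(Y)[y]/(y^{j+1},[2](y)).$$
This ring injects into $MU^*(Y\times\mathbb RP^{2j})$, since the even relative groups are odd groups of $Y$. Taking $Y$ to be a point and using the Atiyah–Hirzebruch spectral sequence gives $MU^*(\mathbb RP^{2i})=MU^*[x]/(x^{i+1},[2](x))$. Taking $Y=\mathbb RP^{2i}$ then shows that
$$\Lambda=MU^*[x,y]/(x^{i+1},y^{j+1},[2](x),[2](y))$$
injects into $MU^*(\mathbb RP^{2i}\times\mathbb RP^{2j})$. Here $x,y$ are the Euler classes of $\xi\otimes\mathbb C$ and $\eta\otimes\mathbb C$. Admissibility would therefore give $(x+_Fy)^c=0$ in $\Lambda$.

Consider the complete regular local ring $R=\mathbb Z_2[[x,y]]/(2-xy(x+y))$, where $\mathbb Z_2$ denotes the 2-adic integers. Put $A=x^2+xy+y^2$. The elliptic curve $V^2+AUV+V=U^3$ has unit discriminant $A^3-27$. In the coordinates $t=-U/V$ and $v=-1/V$ its equation is
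$$v=t^3+Atv+v^2.$$
Its three nonzero 2-torsion points lie on the line $v=2-At$. They satisfy $v=-t^3$ and
$$0=t^3-At+2=(t-x)(t-y)(t+x+y).$$
Their coordinates lie in the maximal ideal, so they are points of the formal group of the curve [Si, IV.1]. In that formal group, $[2](x)=[2](y)=0$, and the sum of $x$ and $y$ is $-x-y$.

By Quillen's theorem that $F$ is the universal formal group law [Qu], we obtain a ring map $\Lambda\to R/(x^{i+1},y^{j+1})$ sending $x+_Fy$ to $-x-y$. Hence
$$(x+y)^c=(2-xy(x+y))\,h$$
for some $h\in\mathbb Z_2[x,y]/(x^{i+1},y^{j+1})$. Over $\mathbb Q_2$, the unique solution is
$$h=\sum_{r\ge0}2^{-r-1}(xy)^r(x+y)^{c+r}.$$
Since $i+j=c+3s$, its coefficient of $x^iy^j$ is $2^{-s-1}\binom{a+a'}a$. This is not in $\mathbb Z_2$, a contradiction. ∎

**Lemma 2.2.** *Let $L\ge2$ be even and $\ell\in\{L,L+1\}$. If $(\ell-2,q,\ell)$ is admissible, then $q<\rho(L)$.*

*Proof.* If $\nu(L)\le2$, apply (4) with $j=2^{\nu(L)}=\rho(L)$. So assume $8\mid L$.

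Let $G=(\mathbb Z/2)^2$ act on the two spheres through sign characters $\alpha$ and $\beta$, and put $\gamma=\alpha\beta$. If $\ell=L$, suspend the biskew map once in its first variable. In both cases, radial extension gives a proper $G$-map
$$\varphi:L\alpha\times S^q\longrightarrow L\gamma\oplus\lambda,\qquad \lambda\in\{\alpha,\gamma\},$$
which sends $0\times S^q$ to $0$.

We use $KO_G$ with compact supports. For $\kappa\in\{\alpha,\gamma\}$, the spin representation $L\kappa$ has a Thom class $U_\kappa$ [At]. Its restriction to the origin is $\pm2^{L/2-1}(1-\kappa)$. Write $\psi^3U_\kappa=\theta_\kappa U_\kappa$ with $\theta_\kappa\in\mathbb Z[\kappa]/(\kappa^2-1)$. Forgetting the action shows that $\theta_\kappa$ has value $3^{L/2}$ at $\kappa=1$. Restricting to the origin shows that it has value $1$ at $\kappa=-1$. Thus
$$\theta_\kappa=1+h(1+\kappa),\qquad h=(3^{L/2}-1)/2,\qquad\nu(h)=\nu(L).$$

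The one-point compactification of $\lambda$ is $P(\mathbb R\oplus\lambda)$. Its tautological line bundle $M$ gives a class $u=1-[M]\in KO_G(\lambda)$. This class restricts to $1-\lambda$ at the origin and satisfies $\psi^3u=u$. Write
$$\varphi^*(U_\gamma u)=\delta U_\alpha,\qquad \delta=\delta_0+\delta_1\alpha\in KO_G(S^q)=KO(\mathbb RP^q)[\alpha]/(\alpha^2-1).$$

Let $r_0,r_1$ be the ranks of $\delta_0,\delta_1$. Restrict to a point of $S^q$ and its stabilizer. Restriction to the origin gives $r_0-r_1=2$. Forgetting the action gives $r_0+r_1=0$, because $KO(\mathbb R^{L+1})$ is finite. So $r_0=1$, and $\delta_0$ is a unit.

The group $KO_G(S^q)$ is generated by real line bundles, so $\psi^3$ acts on it as the identity. Applying $\psi^3$ to the definition of $\delta$ gives
$$0=\delta(\theta_\gamma-\theta_\alpha)=h\,\delta\alpha(\eta-1).$$
Hence $h(\eta-1)=0$ in $KO(\mathbb RP^q)$. By [Ad], the order of $\eta-1$ is $2^{\phi(q)}$, where $\phi(q)$ counts the integers in $[1,q]$ congruent to $0,1,2,4$ modulo $8$. Thus $\phi(q)\le\nu(L)$, which is equivalent to $q<\rho(L)$. ∎

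### Proof of Theorem B

Put $p=\ell-m$. The lower bound in part 1 follows from (2). Part 3 then follows from Lemma 2.2, except when $m=1$ and $\ell$ is odd. In that case (4) gives $b(\ell,1)=0$. This also settles part 1 when $\mu=0$.

For the upper bound when $\mu\ge1$, put $s=\mu-1$. By the definition of $\mu$,
$$\ell=2^{\mu+1}u+\ell',\qquad p=2^{\mu+1}u+p',\qquad 0\le p'<2^\mu\le\ell'<2^{\mu+1}.$$
Let $r=2^{\mu+1}-1-\ell'$. There are three cases.

- If $p'<2s$, apply (4) with $j=\ell'=m+p'$.
- If $r\le2s$, delete from the binary expansion of $m+r$ every 1 that also occurs in $r$. The result $j$ satisfies $m\le j\le m+r$, and all its ones occur in $\ell'$. By Lucas's theorem, (4) applies.
- Otherwise put $c=\lceil\ell/2\rceil$, $a=\lfloor p/2\rfloor-s$ and $a'=c+s-a$. Both $a$ and $a+a'$ lie in $[2^\mu u,\,2^\mu(u+1))$. So adding $a$ and $a'$ produces at most $\mu-1=s$ carries. By Kummer's theorem, Lemma 2.1 applies and gives $b(\ell,m)<2a'+2s\le m+2+6s$.

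In every case $b(\ell,m)\le m+1+6s\le m-1+6\mu$.

In part 2, the "if" direction follows from (2) and (4). Conversely, suppose $\binom\ell m$ is even. We show that $(p,m,\ell)$ is admissible. If $p$ and $m$ are both odd, use complex polynomial multiplication. Otherwise $w_1(\ell(\xi\otimes\eta))$ differs from $w_1$ of the closed $\ell$-manifold $\mathbb RP^p\times\mathbb RP^m$. The only obstruction to a nowhere-zero section is the twisted Euler class. It then lies in a group $\mathbb Z/2$ and is detected by its reduction $\binom\ell m x^py^m$, which vanishes. ∎

The next lemma covers all the cases in which Theorem C will not be available.

**Lemma 2.3.** *An admissible triple $(p,q,\ell)$ with $3p+2q\ge4\ell-4$ is bilinear.*

*Proof.* Let $T$ be the power of two with $T\le\ell<2T$.

*Step 1: if $\min(p,q)\le8$, then (3) alone implies bilinearity.* This is classical, and follows by induction on $\ell$. Assume $p\le q$. If $q<T$, use (2) and $\rho(T)\ge\min(T,9)$. If $q\ge T$, then $(p,q-T,\ell-T)$ satisfies (3), because $(x+y)^\ell=(x^T+y^T)(x+y)^{\ell-T}$. In particular $p<T$. Take the direct sum, in the second variable, of bilinear maps for $(p,q-T,\ell-T)$ and $(p,T-1,T)$.

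*Step 2: the hypotheses exclude $p,q\ge9$.* Suppose $p,q\ge 9$. Since $p,q<\ell$, the assumed inequality gives $p,q\ge(\ell-1)/2\ge\ell-T$. As $\binom\ell T$ is odd, (3) forces $p,q\le T-1$. Hence $T\ge16$ and $\ell<5T/4$.

Suppose $T\ge32$, and put $c=\lceil \ell/2\rceil$. Apply Lemma 2.1 with $s=1$, $a'=T/4$ and $a=c+1-T/4$. There is exactly one carry, since $T/4<a<T/2$. So
$$(2c+4-T/2,\ T/2+2,\ 2c)$$
is not admissible. On the other hand,
$$3p\ge4\ell-2T-2\ge3(\ell+5-T/2)-1,$$
so $p\ge2c+4-T/2$. Therefore $q\le T/2+1$. The assumed inequality now forces $\ell=T$ and $p\ge T-2$. Lemma 2.2 gives $q<\rho(T)\le T/2$, contradicting $q\ge(T-1)/2$.

Suppose $T=16$, so that $16\le\ell\le19$ and $p,q\le15$. Lemma 2.1 with $s=1$ excludes
$$(12,10,16),\qquad(14,10,18),\qquad(14,12,20),$$
and the triples obtained by exchanging the first two entries.

- If $\ell\in\{18,19\}$, then $3p+2q\ge68$. So $(p,q)$ is coordinatewise at least $(14,12)$ or $(12,14)$, which is excluded.
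- If $\ell=17$, then $3p+2q\ge64$. The only pair not excluded is $(13,13)$. By [AGJ] it would give an immersion of $\mathbb RP^{13}$ in $\mathbb R^{16}$. But the immersion dimension of $\mathbb RP^{13}$ is $22$; see the table in [FTY, §6].
- If $\ell=16$, then $3p+2q\ge60$. The only pairs not excluded are $(14,9)$ and $(15,9)$. Both contradict Lemma 2.2, since $\rho(16)=9$. ∎

## 3. The upper bound in Theorem A

We may assume $m\le\ell$. Let $f:\Sigma\times S^q\to\mathbb R^d$ be a family of almost-embeddings with $f(x,-z)=\varepsilon f(x,z)$. We must show $q\le b(\ell,m)$.

**The coloring map.** Extend $f$ equivariantly to $\mathbb R^n\times S^q$, using Tietze's theorem and averaging. Fix a proper coloring of the Kneser graph with $\chi$ colors, and put
$$\psi_j(t)=\sum_{N\text{ a nonface of color }j}\ \prod_{i\in N}t_i .$$
For $v\in\mathbb R^n$ with $\|v\|_1=2$, let $v_+$ and $v_-$ be its positive and negative parts. Define
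$$\Phi(v,z)=\Big(f(v_+,z)-f(v_-,z),\ \ \sum_i v_i,\ \ \big(\psi_j(v_+)-\psi_j(v_-)\big)_{j=1}^{\chi}\Big).$$

Suppose $\Phi(v,z)=0$. Then $v_+$ and $v_-$ lie in disjoint faces of the standard simplex. Nonfaces of the same color intersect, so $\psi_j(v_+)$ and $\psi_j(v_-)$ cannot both be positive. Hence both vanish for every $j$, which means $v_\pm\in\Sigma$. This contradicts the almost-embedding property.

Put $p=\ell-m$ and $e=d-\ell+\chi+1$. Normalizing $\Phi$ gives a map
$$S^{p+e}\times S^q\longrightarrow S(\mathbb R^\ell\oplus\mathbb R^e).\tag{5}$$
It is odd in the first variable, and negating the second variable negates the $\mathbb R^\ell$ component.

The mod 2 Euler class gives $x^e(x+y)^\ell=0$ in $\mathbb F_2[x,y]/(x^{p+e+1},y^{q+1})$. Hence (3) holds, so $m\ge1$ and $q\le\ell-1$. This settles the case $m\le 0$.

**Desuspension.** Assume $m\ge2$. Let $Y_j$ be the space of odd maps $S^{p+j}\to S(\mathbb R^\ell\oplus\mathbb R^j)$, with the involution that negates $\mathbb R^\ell$. Suspension is an equivariant map $Y_j\to Y_{j+1}$. We claim that it is $(\ell-1)$-connected.

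Put $a=p+j$ and $r=\ell+j-1$. Evaluation at the north pole is a fibration $Y_{j+1}\to S^{r+1}$. So the inclusion of the fiber $Y'$ over the north pole is $r$-connected.

Let $\Omega$ be the space of paths in $S^{r+1}$ from the north pole to the south pole, with involution $\omega(t)\mapsto-\omega(1-t)$. Then $Y'$ is the space of equivariant maps $S^a\to\Omega$. The meridian map $S^r\to\Omega$ is equivariant, and it is $(2r-1)$-connected by Freudenthal's theorem. Since $S^a$ is a free complex of dimension $a$, the induced map $Y_j\to Y'$ is $(2r-1-a)$-connected. Finally,
$$2r-1-a=r+m-2\ge r\ge\ell-1,$$
which proves the claim.

The map (5) is an equivariant map $S^q\to Y_e$ from a free complex of dimension at most $\ell-1$. Up to equivariant homotopy, it therefore lifts successively to $Y_{e-1},\dots,Y_0$. An equivariant map $S^q\to Y_0$ is a biskew map $S^p\times S^q\to S^{\ell-1}$. Thus $q\le b(\ell,m)$.

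**The case $m=1$.** If $\ell$ is odd, (3) gives $q=0$. If $\ell$ is even, restrict (5) to an equator of the first sphere and desuspend as above. This gives $q\le b(\ell,2)$, which equals $b(\ell,1)$ by Theorem B(3). ∎

## 4. Proof of Theorem C

We replace the coordinates of a test map, one at a time, by differences of functions. Two elementary facts will be used.

**Lemma 4.1.** *Let $Y$ be a semialgebraic set of dimension less than $r$, and let $\mathcal A$ be a finite-dimensional vector space. Suppose $\Phi:Y\times\mathcal A\to\mathbb R^r$ is semialgebraic and each $\Phi(y,\cdot)$ is affine and surjective. Then $\Phi(\cdot,A)$ has no zero for all $A$ in a dense open set.*

*Proof.* The zero set has dimension at most $\dim Y+\dim\mathcal A-r<\dim\mathcal A$. So its projection to $\mathcal A$ is nowhere dense. ∎

Second, let $x\ne y$ be points of a subcomplex of a standard simplex. Then
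$$x-y=t(\bar x-\bar y),\qquad t=\tfrac12\|x-y\|_1,\quad \bar x=\frac{(x-y)_+}{t},\quad\bar y=\frac{(x-y)_-}{t}.\tag{6}$$
The supports of $\bar x$ and $\bar y$ are disjoint, and are contained in those of $x$ and $y$ respectively. Thus $(\bar x,\bar y)$ lies in the deleted product.

### 4.1. Almost-embeddings

Call a coordinate $H_j$ of a test map *exact* if
$$H_j(x,y,z)=f_j(x,z)-f_j(y,z)$$
for a continuous function $f_j$ on $\Sigma\times S^q$ with $f_j(x,-z)=\varepsilon_jf_j(x,z)$. If all coordinates are exact, then $(f_1,\dots,f_d)$ is the required family.

Suppose $H_1,\dots,H_{i-1}$ are exact. We construct a test map whose first $i$ coordinates are exact. Write $H'$ for $H$ with its $i$th coordinate omitted.

**General position.** Approximate the $f_j$ for $j<i$, and the $H_j$ for $j\ge i$, by polynomials. Average to restore the symmetries. By compactness, we may thus assume that $H$ is polynomial.

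Let $\mathcal A$ be the space of $d\times n$ matrices $A(z)$ whose $j$th row is linear in $z$ if $\varepsilon_j=-1$ and constant otherwise. Adding $A(z)(x-y)$ to $H$ preserves the symmetries and the exact coordinates. For small $A$ it creates no zeros.

Write $\dim x$ for the dimension of the smallest face containing $x$. Consider the tuples $(x,y,y',z)$ with
$$(x,y),(x,y')\in X,\qquad y\ne y',\qquad\dim y,\ \dim y'\le\dim x.$$
They form a semialgebraic set of dimension at most $q+w<2(d-1)$. For each of them, $x-y$ and $x-y'$ are linearly independent, because the support of $x$ misses those of $y$ and $y'$. Also, for fixed $z$, the matrix $A(z)$ is arbitrary. By Lemma 4.1 we may therefore assume:

$(*)$ For each $(x,z)$ there is at most one $y$ with $(x,y)\in X$, $\dim y\le\dim x$ and $H'(x,y,z)=0$.

**The new coordinate.** Let $Z\subset X\times S^q$ be the zero set of $H'$. It is compact, and $H_i\ne0$ on $Z$. We construct a continuous function $f_i$ such that
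$$\big(f_i(x,z)-f_i(y,z)\big)\,H_i(x,y,z)>0\quad\text{on }Z.\tag{7}$$

Add the faces of $\Sigma$ one at a time, in order of nondecreasing dimension. Suppose $f_i$ is defined and satisfies (7) over the faces preceding $\sigma$. Let $K$ be the union of the preceding faces disjoint from $\sigma$. Let $U$ be the set of $(x,z,t)\in\sigma\times S^q\times\mathbb R$ such that
$$\big(t-f_i(y,z)\big)H_i(x,y,z)>0\quad\text{for all }y\in K\text{ with }(x,y,z)\in Z.$$

The set $U$ is open, by compactness of $K$ and $Z$. Its fibers over $\sigma\times S^q$ are convex. Over $\partial\sigma\times S^q$ it contains the graph of $f_i$. Over an interior point of $\sigma$, property $(*)$ leaves at most one inequality, so the fiber is nonempty.

A Tietze extension of $f_i$ is a section of $U$ near $\partial\sigma\times S^q$. Near every other point, some constant is a section. A partition of unity gives a global section extending $f_i$. Since (7) is symmetric in $x$ and $y$, this completes the step for $\sigma$.

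Finally replace $f_i(x,z)$ by $\frac12(f_i(x,z)+\varepsilon_if_i(x,-z))$, which preserves (7). Replace $H_i$ by $f_i(x,z)-f_i(y,z)$. By (7), the result is a test map, and its first $i$ coordinates are exact. This proves (a). ∎

### 4.2. Embeddings

Realize $S^q$ as the unit sphere of the $1$-norm in $\mathbb R^{q+1}$. The polyhedron $P=\Sigma\times S^q$ has a projection $\pi:P\to S^q$ and a free PL involution $\iota$ negating the second factor. Put
$$P^{[2]}=\{(x,y)\in P\times P:\ \pi(x)=\pi(y),\ x\ne y\}.$$
We prove the following statement for $i=0,\dots,d$.

**Statement $(S_i)$.** There are PL functions $f_1,\dots,f_i$ on $P$ with $f_j\circ\iota=\varepsilon_jf_j$, and a continuous map
$$g=(g_{i+1},\dots,g_d):\ E_i\longrightarrow\mathbb R^{d-i}\setminus0,$$
where $E_i=\{(x,y)\in P^{[2]}:f_j(x)=f_j(y)\text{ for all }j\le i\}$, such that
$$g(y,x)=-g(x,y),\qquad g_j(\iota x,\iota y)=\varepsilon_jg_j(x,y).$$

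Composing the test map with $(x,y)\mapsto(\bar x,\bar y)$ from (6) gives $(S_0)$. Statement $(S_d)$ says that $E_d$ is empty, so $(f_1,\dots,f_d)$ is an equivariant family of embeddings. Assume $(S_{i-1})$.

**Step 1: passing to differences.** Choose an $\iota$-invariant triangulation of $P$ on whose simplices $\pi,f_1,\dots,f_{i-1}$ are affine. Take it so fine that the $\pi$-image of each simplex has diameter less than $1$.

Let $V$ be its vertex set, and from now on realize $P$ in the standard simplex of $\mathbb R^V$. Then $\iota$, $\pi$ and the $f_j$ extend linearly to $\mathbb R^V$. Put
$$Q=\{x-y:\ (x,y)\in P^{[2]},\ x\text{ and }y\text{ have disjoint supports}\}.$$
This is a compact polyhedron in the sphere $\|u\|_1=2$, invariant under $-1$ and $\iota$. By (6) and the linearity of $\pi$, the cone $C=\mathbb R_{\ge0}Q$ contains $x-y$ for every $(x,y)\in P^{[2]}$.

On the closed subset of $Q$ where $f_1,\dots,f_{i-1}$ vanish, the map $u\mapsto g(u_+,u_-)$ is defined and nowhere zero. Extend it continuously to $Q$ and approximate it by a PL map. Average over $-1$ and $\iota$ with the appropriate signs, and extend conically. Together with $f_1,\dots,f_{i-1}$, this gives a positively homogeneous PL map $H:C\to\mathbb R^d$ satisfying
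$$H(-u)=-H(u),\qquad H(\iota u)=\varepsilon H(u),\qquad H^{-1}(0)=\{0\}.$$
Its first $i-1$ coordinates are linear. Again let $H'$ omit the $i$th coordinate.

**Step 2: general position.** These properties persist if we add to $H$ a small linear map $A:\mathbb R^V\to\mathbb R^d$ with $A\iota=\varepsilon A$.

For $z\in S^q$, let $V_z$ be the set of vertices of the simplices meeting $\pi^{-1}(z)$. Since the triangulation is fine, $V_z\cap\iota V_z=\varnothing$. Hence the values of $A$ on $V_z$ can be prescribed freely.

Let $W\subset P\times Q$ be the closure of
$$\{(x,\bar x-\bar y):(x,y)\in P^{[2]}\}.$$
It is semialgebraic of dimension at most $q+2k$. If $(x,u)\in W$, then $u$ is supported on $V_{\pi(x)}$. To see this, take a convergent approximating sequence of pairs within one product of closed simplices.

By Lemma 4.1 we may arrange both of the following properties.

- **(G1)** If $(x,u)\in W$, $(x,y')\in P^{[2]}$ and $H'(u)=H'(x-y')=0$, then $u$ and $x-y'$ are proportional.
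- **(G2)** If $(x,y)\in P^{[2]}$ and $x,y$ lie in a common simplex, then $H'(x-y)\ne0$.

For (G1), the triples $(x,u,y')$ with $u$ and $x-y'$ independent form a set of dimension at most $q+3k<2(d-1)$. Both vectors are supported on $V_{\pi(x)}$, so evaluating $A$ on them is surjective.

For (G2), the relevant differences lie in finitely many linear spaces of dimension at most $k$, because the fibers of $\pi$ have dimension $k$. Their directions form a set of dimension at most $k-1<d-1$.

**Step 3: an injective projection.** Put
$$Z=\{(x,y)\in P^{[2]}:H'(x-y)=0\}.$$
Its closure $\overline Z$ in $P\times P$ is a compact polyhedron, and $\overline Z\setminus Z$ lies in the diagonal. We claim that the first projection $\overline Z\to P$ is injective.

Suppose $(x,y),(x,y')\in\overline Z$ with $y\ne y'$. We may assume $y'\ne x$, so $(x,y')\in Z$. Choose $(x_r,y_r)\in Z$ converging to $(x,y)$. After passing to a subsequence, $x_r\in\sigma$ and $y_r\in\tau$ for fixed closed simplices $\sigma,\tau$, and $\bar x_r-\bar y_r$ converges to some $u\in Q$. Then $(x,u)\in W$ and $H'(u)=0$. By (G1),
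$$y'=x+su\qquad\text{for some }s\ne0.$$

If $y\ne x$, then $u$ is proportional to $x-y$. So $x,y,y'$ are distinct collinear points of $P$. The support of the middle point contains the supports of the other two. Hence all three lie in one simplex, contradicting (G2).

If $y=x$, then $x\in\sigma\cap\tau$. Moreover $u_+$ is supported on $\sigma$, and $u_-$ is supported on $\tau$. The coordinates of $y'=x+su$ are nonnegative. So $y'\in\sigma$ if $s>0$, and $y'\in\tau$ if $s<0$. This again contradicts (G2), and the claim follows.

**Step 4: the new coordinate.** By Step 3, the formula
$$f_i(x)=H_i(x-y)\qquad\text{for }(x,y)\in\overline Z$$
defines a PL function on an $\iota$-invariant compact subpolyhedron of $P$. It satisfies $f_i\circ\iota=\varepsilon_if_i$. Extend it to a PL function on $P$, and average to retain this symmetry. Since $Z$ is symmetric and $H$ is odd,
$$f_i(x)-f_i(y)=2H_i(x-y)\ne0\quad\text{on }Z.\tag{8}$$

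For $j<i$, replace $f_j$ by the restriction to $P$ of the perturbed linear function $H_j$. For $j>i$, put $g_j(x,y)=H_j(x-y)$. A zero of $g$ on the resulting set $E_i$ would lie in $Z$, which contradicts (8). This proves $(S_i)$, and hence (b). ∎

## 5. The lower bounds in Theorem A

Take $M=D$ for almost-embeddings and $M=2k$ for embeddings. In both cases $\dim X\le M$. By Lemma 4.1 there is a linear map $\lambda:\mathbb R^n\to\mathbb R^{M+1}$ with $\lambda(x-y)\ne0$ for all $(x,y)\in X$. By (6), $\lambda$ embeds $\Sigma$.

If $d-M\le0$, there is nothing to prove. If $d-M>\ell$, then $\lambda$ gives an embedding into the fixed subspace of $\varepsilon$, so the coindex is infinite.

Otherwise put $p=\ell-(d-M)$ and $q=b(\ell,d-M)$. Choose a biskew map for $(p,q,\ell)$, and extend it radially in the first variable to $B:\mathbb R^{p+1}\times S^q\to\mathbb R^\ell$. Split
$$\lambda=(\lambda_1,\lambda_2)\quad\text{according to}\quad\mathbb R^{M+1}=\mathbb R^{p+1}\oplus\mathbb R^{d-\ell}.$$

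**Case 1: $3p+2q\ge4\ell-4$.** By Lemma 2.3, we may take $B$ to be the restriction of a nonsingular bilinear map. Then
$$f(x,z)=\big(B(\lambda_1x,z),\ \lambda_2x\big)$$
is an equivariant family of embeddings parametrized by $S^q$.

**Case 2: $3p+2q\le4\ell-5$.** The map
$$H(x,y,z)=\big(B(\lambda_1(x-y),z),\ \lambda_2(x-y)\big)$$
is a test map. Since $M=p+d-\ell$, we have $3M+2q\le4d-5$, and hence
$$q+\lfloor3M/2\rfloor\le2d-3.$$
If $M=D$, then $w\le\lfloor 3M/2\rfloor$ and Theorem C(a) applies. If $M=2k$, Theorem C(b) applies.

In both cases the coindex is at least $q$. This completes the proof of Theorem A. ∎
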